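# Groupstrategyproof Cost-Sharing Mechanisms for Survivable Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract**

A survivable network gives each of its users several disjoint paths between two chosen endpoints. We ask whether its cost can be shared by a mechanism that resists collusion, approximately balances its budget, and approximately minimizes social cost. Such mechanisms have been known for twenty years when every user needs one path, but we know of none when users need two. We obtain them for every fixed number of paths. Let $n$ be the size of the instance, let $r$ be the largest connectivity requirement, and put $\gamma=2^{O(r^2)}\log^{O(r)}n$.

- We prove that the optimal cost of survivable network design, as a function of the set of users, is within a factor $\gamma$ of a monotone submodular function. This holds for arbitrary undirected graphs, edge costs and endpoint pairs, and for edge, element and vertex connectivity.

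- We derive a groupstrategyproof Moulin mechanism that is $\gamma$-budget-balanced and $\gamma$-approximate. Both factors are polylogarithmic for fixed $r$, and every served user receives its full requirement.

- For edge connectivity and fixed $r$, the mechanism can be constructed and run in randomized polynomial time. For element and vertex connectivity, it runs in polynomial time after an exponential-time preprocessing step that does not depend on the bids.

# 1 Introduction

**Sharing the Cost of a Network.** A provider is about to build a network for users whose values for it are private. It must decide whom to serve and what to charge. It would like no coalition to profit from false bids (*groupstrategyproofness*, or GSP), and it would like the payments to match the construction cost (*budget-balance*). It would also like to keep down the *social cost*, which is the construction cost plus the values of the users left out.

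The standard route to groupstrategyproofness is a *Moulin mechanism* [22, 23]. It requires cost shares that are *cross-monotonic*: a user's share never rises when other users join. For submodular costs, the Shapley value has this property and gives a logarithmic approximation of the social cost [23, 28]. Network design costs are not submodular, and cross-monotonic shares for them have been found one problem at a time. The main examples are Steiner tree [16], facility location and rent-or-buy [24], and Steiner forest [18].

**The Reach of Moulin Mechanisms.** Roughgarden and Sundararajan [27] asked which cost functions have Moulin mechanisms with polylogarithmic guarantees. All of the problems just listed do [7, 27, 28]. Vertex cover and set cover do not [14], so a good approximation algorithm is not enough. The lower bound extends to directed and node-weighted Steiner tree, which contain set cover.

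These results leave out the central generalization of Steiner forest, the *survivable network design* problem. In this problem each user needs a prescribed number of disjoint paths, and each edge can be bought once.

> *Can the cost of a network that survives failures be shared by a Moulin mechanism with polylogarithmic guarantees?*

The closest earlier results either weaken the incentive constraint or concern a different problem. The reductions of Georgiou and Swamy [10] apply to survivable network design, but they give strategyproofness only for individuals and do not cap the revenue. Egalitarian mechanisms [5] handle every subadditive cost, but they satisfy a weaker form of collusion resistance and take exponential time in general. GSP mechanisms are known for metric fault-tolerant facility location [6], where connection costs are not shared. Gupta, Krishnaswamy and Ravi [12] gave online and stochastic algorithms for survivable network design, and [13, 19] contain recent progress on the online problem. These algorithms do not supply cross-monotonic shares. We know of no earlier Moulin mechanism with subpolynomial guarantees for the general problem, even for requirements at most two.

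**Our Results.** We answer the question positively for every fixed bound $r$ on the requirements.

First, we show that survivable network design costs are nearly submodular (Theorem 3.1). The approximation factor is $2^{O(r^2)}\log^{O(r)}n$. It is polylogarithmic for fixed $r$, and it is $n^{o(1)}$ whenever $r=o(\sqrt{\log n})$.

Second, we apply the Shapley value to the approximating function and obtain the desired mechanism (Theorem 3.2). One proof covers edge, element and vertex connectivity.

For $r=1$, near-submodularity follows from tree embeddings. Each user takes its path in a random tree, whoever else is present, and the cost of the union of these paths is submodular (see [11]). This approach fails for $r=2$. Take a path of $m$ free edges, place an edge of cost 1 parallel to each, and join the two ends of the path by an edge of cost $\sqrt m$. For each free edge, let one user ask for two edge-disjoint paths between its ends. A set $S$ of users then costs $\min\{|S|,\sqrt m\}$. Any assignment of fixed subnetworks to users, even a random one, loses a factor $\Omega(\sqrt m)$ on a single user or on the set of all users. Our approximating functions are therefore built from nested *truncations*. Each truncation represents the option of making one purchase on behalf of many users.

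**Techniques and Their Sources.** The proof alternates between two reductions. The first replaces an instance by subinstances in which all relevant cuts separate two fixed vertices, the *poles*. These subinstances are chosen without knowing who will be served, and each costly edge appears in few of them. The second reduction either raises the free connectivity between the poles or lowers the requirements. We believe both reductions are new.

They use several known ideas. Making a low-stretch spanning tree free is due to Gupta, Krishnaswamy and Ravi [12]. We rely on Jain's integrality gap bound [15], and we reach vertex connectivity through the reductions in [8, 9]. Our overlap bound adapts Marx's anti-isolation argument (see [26]), which rests on important separators [20]. The second reduction uses the lattice of minimum cuts [25] and the directed ball-cutting procedure of Bernstein, Nanongkai and Wulff-Nilsen [4]. Its induction on the minimum cut value resembles flow-augmentation [17].

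# 2 Preliminaries

**Cost-Sharing Mechanisms.** We use the model of [27]. There is a set $U$ of players and a nondecreasing cost function $C$ with $C(\emptyset)=0$. Player $i$ has a private value $v_i\ge0$ and quasilinear utility. Given bids, a mechanism selects a set $S$, builds a solution for it at some cost $C'(S)\ge C(S)$, and charges each selected player a price $p_i$ between zero and its bid.

The mechanism is *GSP* if no coalition can misreport so that one member gains and none loses. It is *$\beta$-budget-balanced* if always
$$C'(S)/\beta\le\sum_{i\in S}p_i\le C(S).$$
It is *$\alpha$-approximate* if, under truthful bids,
$$C'(S)+v(U\setminus S)\le\alpha\min_{O\subseteq U}\big[C(O)+v(U\setminus O)\big].$$

**Moulin Mechanisms and Submodular Functions.** Nonnegative shares $\chi(i,S)$ are cross-monotonic if $\chi(i,S)\ge\chi(i,S')$ for $i\in S\subseteq S'$. The associated Moulin mechanism starts from $S=U$ and repeatedly removes a player whose bid is below its current share. The players that remain pay their shares.

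**Theorem 2.1 ([22, 23])** *The Moulin mechanism of any cross-monotonic shares is GSP.*

A function $g$ is *submodular* if $g(A)+g(B)\ge g(A\cup B)+g(A\cap B)$ for all $A,B$. Its *Shapley share* $\varphi(i,S)$ is the expected marginal contribution of $i$ in a uniformly random ordering of $S$. Write $\mathcal H_m=1+\frac12+\dots+\frac1m$.

**Theorem 2.2 ([23, 28])** *Let $g$ be monotone and submodular with $g(\emptyset)=0$. For all distinct players $i_1,\dots,i_m$,*
$$\sum_{l=1}^m\varphi(i_l,\{i_1,\dots,i_l\})\le\mathcal H_m\, g(\{i_1,\dots,i_m\}).$$

In intermediate steps we allow functions with values in $[0,\infty]$. Monotone submodular functions of this kind are closed under sums, positive scaling, and the truncation $g\mapsto\min\{p,g\}$ for a constant $p\ge0$. They include the function that equals a given $p\in[0,\infty]$ on sets meeting a given set of players, and equals zero elsewhere.

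**Survivable Network Design.** The input is an undirected multigraph $(V,E)$ with costs $c_e\ge0$. Player $i$ has endpoints $s_i,t_i$ and a requirement $r_i\le r$. The cost $C(S)$ is the least cost of an edge set that contains $r_i$ disjoint $s_i$–$t_i$ paths for each $i\in S$.

For *edge connectivity*, the paths of a player must be edge-disjoint. For *vertex connectivity*, they must also share no internal vertex. For *element connectivity*, they must be edge-disjoint and may share only vertices from a given *reliable* set, which contains all endpoints. We assume that the whole graph serves all players, and we put $n=|V|+|E|+|U|$. We may assume $1\le r\le n$.

**Three Tools.** Let $\delta(Y)$ be the set of edges that meet both $Y$ and its complement. A function $f$ on vertex sets, with $f(\emptyset)=f(V)=0$, is *weakly supermodular* if
$$f(Y)+f(Y')\le\max\{f(Y\cap Y')+f(Y\cup Y'),\ f(Y\setminus Y')+f(Y'\setminus Y)\}.$$

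**Theorem 2.3 ([15])** *Let $f$ be an integer-valued weakly supermodular function on the vertex sets of a graph. Suppose $\xi\in[0,1]^E$ satisfies $\xi(\delta(Y))\ge f(Y)$ for all $Y$. Then some vector in $\{0,1\}^E$ satisfies the same constraints at no more than twice the cost of $\xi$.*

**Theorem 2.4 ([1, 3]; see also [13])** *In a connected $n$-vertex graph with positive edge costs, one can sample a spanning tree $\tau$ in polynomial time so that $\mathbf E[d_\tau(e)]\le O(\log^2n)\,c_e$ for every edge $e$. Here $d_\tau(e)$ is the cost of the tree path between the ends of $e$.*

A *$y$–$t$ separator* is a set of vertices other than $y,t$ whose deletion disconnects $y$ from $t$.

**Theorem 2.5 (important separators [20, 21])** *For nonadjacent vertices $y,t$ of a graph and an integer $q$, there is a family of at most $4^q$ $y$–$t$ separators, each of size at most $q$, with the following property. For every $y$–$t$ separator $A$ of size at most $q$, the family has a member $A'$ such that every vertex reachable from $y$ after deleting $A$ is also reachable from $y$ after deleting $A'$.*

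# 3 A Polylogarithmic Moulin Mechanism for Survivable Network Design

## 3.1 The Main Theorems

A *$\gamma$-proxy* for a cost function $C$ is a monotone submodular function $g$ with $C\le g\le\gamma C$.

**Theorem 3.1** *Every edge-, element- or vertex-connectivity survivable network design cost function with requirements at most $r$ has a $\gamma$-proxy with $\gamma=2^{O(r^2)}\log^{O(r)}n$.*

**Theorem 3.2** *Every such cost function has a GSP Moulin mechanism that is $\gamma$-budget-balanced and $\gamma$-approximate, with $\gamma=2^{O(r^2)}\log^{O(r)}n$. After preprocessing that does not depend on the bids, the mechanism runs in time $n^{O(r)}$.*

*For edge connectivity, the preprocessing takes randomized time $n^{O(r)}$. Its output is always GSP. With probability at least $1-2^{-n}$, it meets the other two guarantees on all bid vectors simultaneously.*

**Remark 3.3** A logarithmic loss is unavoidable. Even on a single edge, a $\beta$-budget-balanced, $\alpha$-approximate Moulin mechanism has $\alpha\beta\ge\mathcal H_{|U|}$ [27]. We do not determine whether constant budget-balance is possible for $r\ge2$, whether the exponent must grow with $r$, or whether $n$ can be replaced by the number of players.

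Theorem 3.1 also transfers other properties of submodular functions. For instance, by [2], the expected cost of any random set of players is at most $O(\gamma)$ times the expected cost when players appear independently with the same marginals.

## 3.2 Three Reductions

We work in a model that contains both edge and element connectivity. An *instance* $I$ is a hypergraph with edge costs and with players $(s_i,t_i,r_i)$. An edge of cost zero is *free* and may contain any number of vertices. An edge of positive cost is a *link* and contains exactly two. The *size* of an instance is its total number of vertices, edges and players.

Write $\delta_F(Y)=\delta(Y)\cap F$, and let $\delta_0(Y)$ be the set of free edges in $\delta(Y)$. The function $|\delta_F(\cdot)|$ is symmetric and submodular. Let $f_S(Y)$ be the largest requirement of a player of $S$ that has exactly one endpoint in $Y$, or zero if there is no such player. An edge set $F$ *satisfies* the cut $Y$ for $S$ if $|\delta_F(Y)|\ge f_S(Y)$. Define $C_I(S)\in[0,\infty]$ as the least cost of satisfying all cuts. By Menger's theorem, this is the cost of providing edge-disjoint paths. We always take solutions to contain all free edges.

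When we contract a set of vertices, the endpoints of players follow the contraction, and edges that shrink to one vertex disappear. The next fact is immediate from the cut definition.

**Fact 3.4** *None of the following operations increases $C_I(S)$: contracting a set of vertices; making a link free; lowering requirements; deleting $j$ edges and replacing every $r_i$ by $\max\{r_i-j,0\}$.*

Fix a starting instance of size $n$, and put
$$N=n+2r(2r+2),\qquad M=4N^4.$$
Every instance in the proof will have size at most $N$. An instance is *bounded* if every link costs at least 1 and all links together cost at most $M$. It is *normalized* if it is bounded, its free edges connect all vertices, and all of its players can be served.

**Definition 3.5** A *two-pole instance of order $j$* is a bounded instance with distinct vertices $a,z$ such that $|\delta_0(Y)|\ge j$ for every *$a$–$z$ cut*, that is, every $Y$ with $a\in Y$ and $z\notin Y$. Let $C_I^{az}(S)$ be the least cost of satisfying all $a$–$z$ cuts for $S$. A *$\gamma$-proxy for the two-pole instance* is a monotone submodular $g$ with
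$$C_I^{az}\le g\le\gamma\,C_I.$$

The two sides of this definition differ on purpose. The proxy has to pay only for the $a$–$z$ cuts, but it may be charged against the full cost. An instance without poles is called *general*, and a proxy for it means a proxy for $C_I$.

We say that $I$ *reduces with loss $\Gamma$* to a finite list of instances if, for every $\gamma\ge1$, any $\gamma$-proxies for the listed instances yield a $\Gamma\gamma$-proxy for $I$. In the following three lemmas, the given instance has size at most $N$ and requirements at most $k$, where $1\le k\le r$.

**Lemma 3.6** *A general instance reduces with loss $O(\log^3N)$ to normalized instances with requirements at most $k$.*

**Lemma 3.7** *A normalized instance reduces with loss $2^{O(k)}\log^5N$ to two-pole instances of order 1 with requirements at most $k$, and general instances with requirements at most $k-1$.*

**Lemma 3.8** *For $1\le j<k$, a two-pole instance of order $j$ reduces with loss $O(k^2\log^3N)$ to two-pole instances of order $j+1$ with requirements at most $k$, and general instances with requirements at most $k-j$.*

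The first two reductions do not increase the size, and the third increases it by at most $2r+2$. Lemma 3.6 is proved in Appendix A.2, and the other two are the subjects of Sections 4 and 5.

*Proof of Theorem 3.1:* Give *depth* $2k$ to a general instance with requirement bound $k$. Give depth $2(k-j)+1$ to a two-pole instance of order $j\le k$ with that bound. The zero function is a proxy for a general instance with $k=0$, and for a two-pole instance with $j=k$.

Every other instance reduces to instances of smaller depth. For a general instance we apply Lemma 3.6 and then Lemma 3.7, and for a two-pole instance we apply Lemma 3.8. Each such step has loss at most $\Gamma=2^{O(r)}\log^8N$. The recursion has at most $2r$ levels, so all sizes stay at most $N$, and the starting instance has a $\Gamma^{2r}$-proxy.

Since $\log N=O(\log n)$, this proves the bound for hypergraph instances, and in particular for edge connectivity. Appendix A.1 derives the element and vertex cases. ∎

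# 4 From Normalized Instances to Two-Pole Instances

Every cut separates some pair of poles. The difficulty is that one link may be useful for many pairs, so summing over all pairs would count its cost too often. We therefore confine each subinstance to a *territory*, and we prove that territories overlap little.

**Ranks and Regions.** Fix a normalized instance $I$ and a vertex $\rho$. Consider the incidence graph of the free edges. Its *nodes* are the vertices and the free edges of $I$, and each free edge is adjacent to its vertices. Let $T$ be a spanning tree of this graph, rooted at $\rho$.

Give a centroid of $T$ the highest *rank*, and recursively give lower ranks within the subtrees left by its removal. This uses $O(\log N)$ ranks, and every subtree of $T$ has a unique node of highest rank. The *region* of a node $x$ of rank $\ell$ is its component in the forest induced by the nodes of rank at most $\ell$. Distinct nodes of the same rank have disjoint regions. A vertex *touches* a set of nodes if it belongs to the set, or belongs to a free edge in the set.

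For a vertex set $Y$, let $\widehat Y$ consist of $Y$ and the free edges that meet $Y$.

**Fact 4.1** *If $\rho\notin Y$, then every component of $T[\widehat Y]$ contains an edge of $\delta_0(Y)$.*

To see this, take the node of the component nearest to $\rho$. Its parent is outside $\widehat Y$. So this node cannot be a vertex of $Y$, and it must be a free edge whose parent is a vertex outside $Y$.

**Territories.** Let $\mathcal B_\ell$ be the family of vertex sets $Y$ such that $\rho\notin Y$, $|\delta_0(Y)|<k$, and all nodes of $\widehat Y$ have rank at most $\ell$. A *scale* is a power of two in $[1/(32kN),M]$. There are $O(\log N)$ scales. Put
$$Q=2k\cdot16^k+2.$$

**Definition 4.2** A set $W\in\mathcal B_\ell$ is *$(\ell,\lambda)$-enclosed* if there is a random pair $(Y,Z)$ such that always
$$W\subseteq Y\in\mathcal B_\ell,\qquad\delta_0(Y)\subseteq Z\subseteq\delta(Y),\qquad|Z|<k,$$
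and such that $\Pr[e\in\delta(Y)\setminus Z]\le c_e/\lambda$ for every link $e$.

Let $x$ be a node of rank $\ell$ and let $\lambda$ be a scale. A vertex $y$ lies in the *territory* $X(x,\lambda)$ if some $(\ell,\lambda)$-enclosed set contains a path of cost at most $\lambda/Q$ from $y$ to a vertex that touches the region of $x$. Here a set contains a path if it contains the ends of the path and all vertices of all its edges.

Territories do not depend on which players are served.

**Lemma 4.3** *For each rank $\ell$ and scale $\lambda$, every vertex lies in fewer than $Q$ of the territories $X(x,\lambda)$ with $x$ of rank $\ell$.*

Informally, a vertex in many territories would have cheap paths to many regions. Each of these paths would lie inside a small cut that excludes almost all of the other regions. Theorem 2.5 rules this out.

**The Subinstances.** Let $I^-$ be $I$ with all positive requirements lowered by one. Let $I_{x,\lambda}$ be $I$ with the complement of $X(x,\lambda)$ contracted to a vertex $z$. This complement is nonempty because it contains $\rho$. For each node $x$, fix a vertex $a_x$: it is $x$ itself if $x$ is a vertex, and a vertex of $x$ if $x$ is a free edge.

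- If $a_x\in X(x,\lambda)$, we regard $I_{x,\lambda}$ as a two-pole instance with poles $a_x,z$. It has order 1 because the free edges connect all vertices.
- If $x$ is a free edge that survives in $I_{x,\lambda}$, we form a general instance $I^-_{x,\lambda}$ by deleting $x$ and lowering all positive requirements by one.

In the next lemma, a term is omitted when its instance is undefined.

**Lemma 4.4** *There is a number $K=O(kQ\log^3N)$ such that, for every set $S$ of players,*
$$C_I(S)\le K\Big(C_{I^-}(S)+\sum_{x,\lambda}\big[C^{az}_{I_{x,\lambda}}(S)+C_{I^-_{x,\lambda}}(S)\big]\Big).\tag{1}$$

The proof certifies $C_I(S)$ by a laminar packing of cuts and divides that packing into chains. The outer half of each chain encloses the sets in its inner half. Each inner set is then trimmed so that it becomes a certificate for one of the subinstances. Both lemmas are proved in Appendix B.

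*Proof of Lemma 3.7:* Replace each cost on the right side of (1) by a $\gamma$-proxy. The resulting function $g$ is monotone and submodular, and $g\ge C_I$.

For the upper bound, let $F$ be an optimal solution for $S$ in $I$. It remains feasible in each $I_{x,\lambda}$, and a link survives there only if it has an end in $X(x,\lambda)$. Lemma 4.3 gives
$$\sum_{x,\lambda}C_{I_{x,\lambda}}(S)\le O(Q\log^2N)\,c(F).$$
By Fact 3.4, $C_{I^-}\le C_I$ and $C_{I^-_{x,\lambda}}\le C_{I_{x,\lambda}}$. Hence $g\le O(KQ\log^2N)\,\gamma\,C_I$. ∎

# 5 Raising the Order of a Two-Pole Instance

Fix a two-pole instance $I$ of order $j$, where $1\le j<k$. Attach a new vertex to each pole by $j$ parallel free edges, and make the two new vertices the poles $a,z$. This keeps the order, leaves $C_I$ unchanged, and does not decrease $C_I^{az}$. It therefore suffices to find a proxy for the new instance, which we again call $I$. Let $V_0$ be its set of vertices other than the poles.

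**Tight Cuts.** An $a$–$z$ cut is *tight* if exactly $j$ free edges cross it. Both $\{a\}$ and $\{a\}\cup V_0$ are tight. By submodularity, tight cuts are closed under union and intersection.

Define a digraph $D$ on $V_0$. It has an arc $u\to w$ of length zero whenever every tight cut containing $u$ also contains $w$. Each link $e$ contributes two opposite arcs of length $c_e$.

If no zero-length arc leaves a set $W\subseteq V_0$, then $\{a\}\cup W$ is tight. Indeed, this set is the union of $\{a\}$ and the smallest tight cuts containing the individual vertices of $W$.

**Lemma 5.1** *For every nonempty $X\subseteq V_0$ and every $0<\lambda\le M$, there is a random ordered partition of $X$ such that:*

*(a) no zero-length arc goes from an earlier part to a later part;*

*(b) for all $u,w$ in the same part, there is a directed $u$–$w$ path of length at most $\lambda$ inside that part;*

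*(c) the ends of each link $e$ inside $X$ are separated with probability $O(\log^2N)\,c_e/\lambda$.*

**A Hierarchy of Blocks.** Choose $L$ with $M\le2^L<2M$. The set $V_0$ is the only *block* of level $L$. Split each block of level $m\ge0$ by Lemma 5.1, with $\lambda=2^{m-1}$. The parts are its *children*. They have level $m-1$ and take its place in the ordering. Blocks of level $-1$ are not split. By (a), any initial segment of the blocks of one level forms a tight cut together with $a$.

For a block $X$, define an instance $I_X$ as follows. Delete all links that do not have both ends in $X$. Contract all earlier blocks of the same level into $a$, and all later ones into $z$. Then $I_X$ has order $j$, and each of $\delta(\{a\})$ and $\delta(\{z\})$ consists of exactly $j$ edges, all free. Note that $I_{V_0}=I$.

The *price* of a block $X$ of level $m$ is $p(X)=j^22^m$ if $m\ge0$, and $p(X)=0$ if $m=-1$.

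**The Subinstances.** Let $X$ have level $m<L$. From each edge at $a$ in $I_X$ that meets $X$, choose one vertex of $X$ and call it an *entry*. Choose *exits* from the edges at $z$ in the same way. We create two kinds of subinstance.

- For each entry $u$ and each exit $w\ne u$, take a directed $u$–$w$ path of length at most $2^m$ in $D[X]$. Form $I_{X,u,w}$ from $I_X$ by making the links of this path free, contracting $u$ into $a$, and contracting $w$ into $z$.
- Form a general instance $J_X^a$ from $I_X$ by deleting the $j$ edges at $a$ and lowering all requirements by $j$, to a minimum of zero. Form $J_X^z$ in the same way at $z$.

The chosen paths cost at most $p(X)$ in total. This includes level $-1$, where a path of length at most $1/2$ contains no link.

Each $I_{X,u,w}$ has order $j+1$. To check this, take one of its $a$–$z$ cuts and view it as a cut of $I$ that contains $u$ but not $w$. If this cut is not tight, it already has $j+1$ free edges. If it is tight, no zero-length arc leaves it. The chosen path must then leave it along a link, and that link is now free.

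**The Proxy.** Suppose we are given $\gamma$-proxies for all subinstances. Let $h_X$ be the sum of the proxies of the at most $j^2+2$ subinstances of $X$. For the top block, let $h_{V_0}(S)=\infty$ if $S$ contains a player who cannot be served in $I$, and let $h_{V_0}(S)=0$ otherwise. By Fact 3.4, every block satisfies
$$h_X\le(j^2+2)\,\gamma\,C_{I_X}.\tag{2}$$

Put $g_X=h_X$ at level $-1$. At higher levels, put
$$g_X=h_X+\min\Big\{p(X),\ \sum_{X'\text{ a child of }X}g_{X'}\Big\}.\tag{3}$$
These functions are monotone and submodular. The two arguments of the minimum correspond to two ways of serving the players: buy the paths of $X$, or solve its children separately.

**Lemma 5.2** *Every block $X$ satisfies $C^{az}_{I_X}\le g_X$.*

For a link $e$, let $X_e$ be the block of lowest level that contains both ends of $e$.

**Lemma 5.3** *Let $X$ have level $m$, and let $F$ satisfy all cuts for $S$ in $I_X$. Then*
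$$g_X(S)\le(m+2)(j^2+2)\,\gamma\,c(F)+\sum_{\text{links }e\in F}p(X_e).$$

The three lemmas of this section are proved in Appendix C.

*Proof of Lemma 3.8:* Let $g=\mathbf E[g_{V_0}]$, where the expectation is over the finitely many possible hierarchies. This function is monotone and submodular, and $g\ge C_I^{az}$ by Lemma 5.2.

If $X_e$ has level $m\ge0$, then the ends of $e$ were separated when $X_e$ was split. Lemma 5.1(c) therefore gives
$$\mathbf E[p(X_e)]\le\sum_{m=0}^Lj^22^m\cdot O(\log^2N)\frac{c_e}{2^{m-1}}=O(j^2\log^3N)\,c_e.$$
When $C_I(S)$ is finite, Lemma 5.3 applied to an optimal solution gives $g(S)\le O(j^2\log^3N)\,\gamma\,C_I(S)$. ∎

# A Missing Proofs from Section 3

## A.1 Element and Vertex Connectivity

For element connectivity we follow [8]. Replace each unreliable vertex by one new vertex for each incident edge, and add one free hyperedge containing these new vertices. Element-disjoint paths correspond to edge-disjoint paths in the resulting instance, which has size $O(n)$.

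For vertex connectivity we follow [9]. Choose $O(r^3\log n)$ random vertex sets, each containing every vertex independently with probability $1/r$. For a pair $s,t$ and a set of fewer than $r$ other vertices, one random set contains the pair and avoids those vertices with probability $\Omega(1/r^2)$. By a union bound, there is an outcome in which some chosen set does this in every such case.

Each chosen set defines an element-connectivity instance. That set is reliable, and only the players with both endpoints in it are kept. Let $C_1,C_2,\dots$ be the resulting cost functions. Vertex-disjoint paths are element-disjoint, so $C_l\le C$ for each $l$.

Conversely, take the union of optimal solutions for $S$ in all these instances. Suppose fewer than $r_i$ edges and vertices fail, where $i\in S$ and the endpoints of $i$ do not fail. In one of the instances, both endpoints are reliable and all failed vertices are unreliable. Its solution keeps the endpoints connected. By Menger's theorem, $C\le\sum_lC_l$. Summing proxies for the $C_l$ therefore loses only a further factor $O(r^3\log n)$. ∎

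## A.2 Proof of Lemma 3.6

Remove the players who cannot be served, and add to the final proxy a term that is infinite on sets containing one of them. Ignore the players with $C_I(\{i\})=0$. Treat the connected components of the instance separately, since their costs add.

*Bounding the costs.* Put player $i$ in class $b$ if $2^b\le C_I(\{i\})<2^{b+1}$, and let $S_b$ be the part of $S$ in class $b$. Then
$$C_I(S)\le\sum_bC_I(S_b)\le O(\log N)\,C_I(S).$$
The first inequality is subadditivity. For the second, let $b^*$ be the largest class that meets $S$. Each class with $b\ge b^*-\log_2N$ costs at most $C_I(S)$. The remaining classes cost $O(2^{b^*})$ in total, because $C_I(S_b)\le2N2^b$. So it suffices to treat one class.

Within class $b$, make all links of cost below $2^b/(2N)$ free, and lower all costs above $2N2^b$ to that value. The second change does not affect optimal costs. The first lowers the cost of a nonempty set by at most $2^b/2$, hence by at most a factor of two. After rescaling, all link costs lie in $[1,4N^2]$.

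*Connecting the free edges.* This step is from [12]. Contract the components of the free edges, and sample a tree $\tau$ of links by Theorem 2.4. In the uncontracted instance, make $\tau$ free and give every other link $e$ the cost $c_e+d_\tau(e)$. Call the result $I_\tau$. Each of its links costs at most $4N^3$, so it is normalized. Let $u_\tau(S)$ be the cost of the union of the tree paths between the endpoints of the players of $S$. This function is monotone and submodular.

We claim that $C_I(S)\le u_\tau(S)+C_{I_\tau}(S)$. Take an optimal solution in $I_\tau$. Keep a link of $\tau$ only if it lies on the tree path of a player of $S$, or on the tree path of a purchased link outside $\tau$. Any other link of $\tau$ is the only solution edge across its fundamental cut, and that cut separates no player of $S$. Such a link is not needed by any player's paths. The remaining edges cost at most $u_\tau(S)+C_{I_\tau}(S)$, which proves the claim.

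Conversely, let $F$ be the set of links in an optimal solution for $S$ in $I$. The tree paths of these links cover the tree paths of the players of $S$. Thus both $u_\tau(S)$ and $C_{I_\tau}(S)$ are at most $\sum_{e\in F}(c_e+d_\tau(e))$. This sum has expectation $O(\log^2N)\,C_I(S)$.

Hence, if $g_\tau$ is a $\gamma$-proxy for $I_\tau$, then $\mathbf E[u_\tau+g_\tau]$ is an $O(\gamma\log^2N)$-proxy for the class. Undoing the rescaling and summing over classes proves the lemma. ∎

## A.3 Proof of Theorem 3.2

*The shares.* Scale the proxy of Theorem 3.1 so that $g\le C\le\gamma g$. Draw $O(n^3)$ independent random orderings of $U$. Let $\chi(i,S)$ be the marginal contribution of $i$ to its predecessors in $S$, averaged over these orderings. The shares are nonnegative and sum to $g(S)$. They are cross-monotonic by submodularity, so their Moulin mechanism is GSP.

Every marginal contribution lies in $[0,g(S)]$. By Hoeffding's inequality and a union bound over all pairs $(i,S)$, with probability at least $1-2^{-n-1}$ we have
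$$\chi(i,S)\le\varphi(i,S)+g(S)/n\qquad\text{for all }i\in S\subseteq U.$$
In that case the bound of Theorem 2.2 holds for $\chi$, with $\mathcal H_n+1$ in place of $\mathcal H_m$.

*Budget-balance.* Serve the selected set $S$ with a $\kappa$-approximation algorithm. We have $\kappa=2$ for edge and element connectivity [8, 15], and $\kappa=O(r^3\log n)$ for vertex connectivity [9]. The revenue is $g(S)\le C(S)$, and $C'(S)\le\kappa\gamma\,g(S)$.

*Efficiency.* Fix any set $O$. Selected players pay at most their values. By cross-monotonicity, the players of $S\cap O$ together pay at most $g(S\cap O)$. Therefore
$$g(S)\le g(O)+v(S\setminus O).$$
List $O\setminus S$ as $i_1,i_2,\dots$ in reverse order of removal. When $i_l$ was removed, all of $i_1,\dots,i_l$ were present, so $v_{i_l}<\chi(i_l,\{i_1,\dots,i_l\})$. Summing gives $v(O\setminus S)\le(\mathcal H_n+1)g(O)$. Consequently
$$C'(S)+v(U\setminus S)\le(\kappa\gamma+\mathcal H_n+1)\big[C(O)+v(U\setminus O)\big].$$
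Both factors have the form claimed in the theorem.

*Size of the proxy.* The construction takes expectations in Lemmas 3.6 and 3.8. In both places the lower bound on the proxy holds for every outcome. The upper bound uses only the means of $d_\tau(e)$ and $p(X_e)$, which are nonnegative and at most $N^{O(1)}c_e$. By Hoeffding's inequality, we may replace each expectation by an average of $N^{O(1)}$ samples. This loses a constant factor in each reduction, and the failure probability can be made small enough for a union bound over the whole recursion.

Each reduction now creates $N^{O(1)}$ subinstances. The recursion has depth $O(r)$, so $g$ is a formula of size $n^{O(r)}$. Given this formula, the mechanism runs in time $n^{O(r)}$.

*Computing the proxy.* Single-player costs and the digraph $D$ are found by flow computations, and the trees and partitions are sampled in polynomial time. It remains to find the territories. Whether a given set is enclosed is a linear feasibility problem, with one variable for each pair $(Y,Z)$. The paths in Definition 4.2 are then found by shortest-path computations.

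For edge connectivity, every edge in the recursion has two ends. In a normalized instance, a set $Y\not\ni\rho$ is then determined by $\delta_0(Y)$. Hence $|\mathcal B_\ell|\le N^{O(r)}$, and the territories can be computed in time $n^{O(r)}$. With larger free edges, $\mathcal B_\ell$ can be exponentially large, and this step takes exponential time. ∎

# B Missing Proofs from Section 4

## B.1 Proof of Lemma 4.3

Suppose that $y$ lies in the territories of $q=Q-1$ distinct nodes $x_1,\dots,x_q$ of rank $\ell$. For each $b\le q$, take an enclosed set $W_b$ and a path $P_b$ as in Definition 4.2. The path runs from $y$ to a vertex $u_b$ that touches the region of $x_b$.

Let $H$ consist of all free edges and all links of these paths. These links cost at most $q\lambda/Q<\lambda$ in total. By a union bound, the random pair enclosing $W_b$ has an outcome $(Y_b,Z_b)$ in which no link of $H$ lies in $\delta(Y_b)\setminus Z_b$. For this outcome,
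$$|\delta_H(Y_b)|\le|Z_b|<k.$$

By Fact 4.1, $T[\widehat{Y_b}]$ has fewer than $k$ components. All of their nodes have rank at most $\ell$, so each component meets at most one of the regions of $x_1,\dots,x_q$. If $u_l\in Y_b$, then $\widehat{Y_b}$ meets the region of $x_l$. Hence $u_l\in Y_b$ for fewer than $k$ indices $l$.

Introduce distinct singleton edges $e_l=\{u_l\}$ for $l\le q$. Form an auxiliary graph whose vertices are the edges of $H$, the edges $e_l$, and two further vertices $y$ and $t$. Two edges are adjacent if they intersect. The vertex $y$ is adjacent to the edges that contain it, and $t$ is adjacent to $e_1,\dots,e_q$. The set
$$A_b=\delta_H(Y_b)\cup\{e_l:u_l\in Y_b\}$$
has size at most $2k$. After its deletion, $y$ reaches only edges of $H$ that are contained in $Y_b$, so $A_b$ is a $y$–$t$ separator. All edges of $P_b$ are still reached.

Apply Theorem 2.5 with size bound $2k$, and let $A_b'$ be the member of the family corresponding to $A_b$. After deleting $A_b'$, the edges of $P_b$ are still reachable from $y$. The vertex $e_b$ is adjacent to $t$. It is also adjacent to the last edge of $P_b$, or to $y$ if $P_b$ is empty. Therefore $e_b\in A_b'$.

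So at most $4^{2k}$ sets of size at most $2k$ cover $e_1,\dots,e_q$. This gives $q\le2k\cdot16^k=Q-2$, a contradiction. ∎

## B.2 Proof of Lemma 4.4

Fix $S$. A *violation* is a pair $(Y,Z)$ with $\delta_0(Y)\subseteq Z\subseteq\delta(Y)$ and $|Z|<f_S(Y)$. It *loads* the links of $\delta(Y)\setminus Z$. A weighted family of violations has *congestion* at most $\theta$ if each link $e$ is loaded by total weight at most $\theta c_e$.

An edge set that satisfies $Y$ must contain a link loaded by $(Y,Z)$. So if $F$ satisfies all cuts in a family of congestion at most $\theta$, then
$$\text{total weight of the family}\le\theta\,c(F).\tag{4}$$

**Lemma B.1** *There is a family of violations with congestion at most 1 and weight at least $C_I(S)/(2k)$, whose sets $Y$ avoid $\rho$ and form a laminar family.*

*Proof:* The function $f_S$ is weakly supermodular [15]. So is $f=f_S-|\delta_0(\cdot)|$, because $|\delta_0(\cdot)|$ is symmetric and submodular. Apply Theorem 2.3 to the graph of links. Since $f$ is symmetric, only the constraints for nonempty sets $Y\not\ni\rho$ are needed. Linear programming duality gives weights $\omega_Y\ge0$ on these sets with
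$$\sum_Y\omega_Yf(Y)-\sum_{\text{links }e}(\mu_e-c_e)^+\ge\frac{C_I(S)}2,\qquad\text{where }\mu_e=\sum_{Y:\,e\in\delta(Y)}\omega_Y.\tag{5}$$

Among the weights that maximize the left side, choose ones that minimize $\sum_Y\omega_Y|Y||V\setminus Y|$. Suppose two sets of positive weight intersect and neither contains the other. Move a small equal weight from them to their union and intersection, or to their two differences, as weak supermodularity allows. No $\mu_e$ increases, so the left side of (5) does not decrease. Both sets avoid $\rho$, so the second sum strictly decreases. This is a contradiction, and the support is therefore laminar.

For each $Y$ in the support, form a random set $Z$. It contains $\delta_0(Y)$, and it contains each link $e\in\delta(Y)$ independently with probability $(1-c_e/\mu_e)^+$. Give each pair $(Y,Z)$ the weight $\omega_Y\Pr[Z]$, and discard the pairs that are not violations. Each link is loaded by weight at most $c_e$. Since $f_S\le k$,
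$$\Pr[\,|Z|<f_S(Y)\,]\ge\mathbf E[f_S(Y)-|Z|]/k.$$
Multiply by $\omega_Y$ and sum over $Y$. The remaining weight is at least $1/k$ times the left side of (5). ∎

*Proof of Lemma 4.4:* We may assume $C_I(S)>0$, and so $1\le C_I(S)\le M$. Take the family given by Lemma B.1.

*Step 1: disjoint chains.* Classify its sets by $\lfloor\log_2|Y|\rfloor$ and by the highest rank $\ell$ in $\widehat Y$. A set cannot contain two disjoint sets of its own class. Each class therefore consists of chains under inclusion, and different chains of one class are vertex-disjoint.

A laminar family has at most $2N$ sets, so there are at most $2N$ chains altogether. Discard those of weight below $1/(8kN)$. The discarded weight is at most $1/(4k)$, so weight at least $C_I(S)/(4k)$ remains. By (4), each chain has weight at most $M$. Give each remaining chain the scale $\lambda$ for which its weight lies in $[2\lambda,4\lambda)$.

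There are $O(\log^3N)$ combinations of size class, rank and scale. Keep only the heaviest one, and call its rank $\ell$ and its scale $\lambda$. We now have vertex-disjoint chains of sets in $\mathcal B_\ell$, with total weight $\Omega(C_I(S)/(k\log^3N))$.

*Step 2: enclosure.* Order the violations of each chain by inclusion. Divide them into an inner half and an outer half of equal weight, splitting the weight of one violation if necessary. Each half has weight in $[\lambda,2\lambda)$.

Sample a violation from the outer half in proportion to weight. It loads each link $e$ with probability at most $c_e/\lambda$. Thus every set in the inner half is $(\ell,\lambda)$-enclosed. From now on we keep only the inner halves.

*Step 3: trimming.* Consider a remaining violation $(Y,Z)$. Choose a node $x\in\widehat Y$ of rank $\ell$, and let $A$ be its component in $T[\widehat Y]$. Then $A$ lies in the region of $x$. By Fact 4.1, $A$ contains a free edge $e^*\in\delta_0(Y)\subseteq Z$.

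Let $B$ be the set of vertices of $Y$ that touch $A$. Measure distance from $B$ by cost, along paths contained in $Y$. Choose a radius uniformly in $[0,\lambda/Q]$. Let $Y'$ be the set of vertices within that distance of $B$, and let $Y''=Y\setminus Y'$. Since $Y$ is enclosed,
$$B\subseteq Y'\subseteq X(x,\lambda).$$

Some player $i\in S$ with $r_i>|Z|$ has exactly one endpoint in $Y$. Let $\widetilde Y$ be whichever of $Y',Y''$ contains that endpoint. Replace $(Y,Z)$ by $(\widetilde Y,\widetilde Z)$, where $\widetilde Z=Z\cap\delta(\widetilde Y)$. Divide its weight among the possible outcomes according to their probabilities.

An edge of $\delta(\widetilde Y)\setminus\delta(Y)$ is contained in $Y$ and is split by the random radius. It cannot be free, so the new pair is a violation. A link $e$ contained in $Y$ is split with probability at most $Qc_e/\lambda$. It is contained in the sets of at most one chain, whose inner half has weight below $2\lambda$. The new family therefore has congestion at most $1+2Q$.

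*Step 4: assignment to subinstances.* There are three cases.

- Suppose $\widetilde Y=Y''$. Since $e^*\cap Y\subseteq B$, the edge $e^*$ does not meet $Y''$. So $|\widetilde Z|\le|Z|-1<r_i-1$, and the pair is a violation in $I^-$.
- Suppose $\widetilde Y=Y'$ and $a_x\in Y'$. Since $Y'\subseteq X(x,\lambda)$, the pair is a violation in $I_{x,\lambda}$, and its cut separates the poles.
- Suppose $\widetilde Y=Y'$ and $a_x\notin Y'$. Then $x$ is not a vertex, since otherwise $a_x=x\in B$. So $x$ is a free edge that meets $B$ and contains $a_x$, and hence $x\in\widetilde Z$. The pair $(Y',\widetilde Z\setminus\{x\})$ is a violation in $I^-_{x,\lambda}$.

Apply (4) separately in each subinstance. The total weight, which is $\Omega(C_I(S)/(k\log^3N))$, is at most $1+2Q$ times the expression in parentheses in (1). ∎

# C Missing Proofs from Section 5

## C.1 Proof of Lemma 5.1

Put $\eta=2\ln(NM)/\lambda$, and start with the single part $X$. Suppose some part contains vertices $u,w$ such that the distance from $u$ to $w$ inside that part exceeds $\lambda$. Inside the part, the out-ball of $u$ and the in-ball of $w$, both of radius $\lambda/2$, are disjoint. Choose one that contains at most half of the part.

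Draw an exponential variable $R$ with rate $\eta$. Split off the ball with the chosen center and direction and with radius $\min\{R,\lambda/2\}$. Place an out-ball before the rest of the part, and an in-ball after it. Repeat until (b) holds, which takes fewer than $N$ splits. No zero-length arc inside the part leaves an out-ball or enters an in-ball, so (a) is maintained.

Call a draw with $R>\lambda/2$ an *overflow*. The probability of any overflow is at most $Ne^{-\eta\lambda/2}=1/M\le c_e/\lambda$.

Consider a split of a part that contains both ends of a link $e$. Let $d$ be the smaller of their two distances from or to the center, as appropriate. The link gives arcs in both directions, so the other distance is at most $d+c_e$. Unless there is an overflow, the ends are separated only if $d\le R<d+c_e$. Conditional on all earlier draws,
$$\Pr[d\le R<d+c_e]\le\eta c_e\Pr[R\ge d].$$

Whenever $R\ge d$, either an overflow occurs, or the ends are separated, or the part containing them shrinks by at least half. Up to and including the first overflow, this event therefore occurs at most $1+\log_2N$ times. Summing over the splits bounds the separation probability by $\eta c_e(1+\log_2N)+c_e/\lambda$, which proves (c). ∎

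## C.2 Proof of Lemma 5.2

Fix $S$. We prove that every block satisfies
$$C^{az}_{I_X}(S)\le p(X)+h_X(S),\tag{6}$$
and that every block with children satisfies
$$C^{az}_{I_X}(S)\le\sum_{X'\text{ a child of }X}C^{az}_{I_{X'}}(S).\tag{7}$$
The lemma then follows from (3) by induction on the level.

*Proof of (6).* Assume $h_X(S)$ is finite. For the top block, buying all links serves $S$ at cost at most $M\le p(X)$.

For any other block, buy the chosen entry-to-exit paths. Add an optimal solution for the $a$–$z$ cuts of each $I_{X,u,w}$, and optimal solutions for $J_X^a$ and $J_X^z$. The total cost is at most $p(X)+h_X(S)$.

Let $Y$ be an $a$–$z$ cut of $I_X$. If all $j$ edges at $a$ cross $Y$, then the solution for $J_X^a$ supplies at least $f_S(Y)-j$ further crossing edges, so $Y$ is satisfied. The same argument applies at $z$.

Otherwise, some edge at $a$ lies wholly inside $Y$, and some edge at $z$ lies wholly outside $Y$. Each of these edges contains only one pole, so both meet $X$. Their entry $u$ and exit $w$ satisfy $u\in Y$ and $w\notin Y$. Thus $Y$ is an $a$–$z$ cut of $I_{X,u,w}$, and it is satisfied by the solution chosen there.

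*Proof of (7).* Assume the right side is finite. Let $F$ consist of the free edges of $I_X$ and the links of optimal solutions for the children. Each link of $F$ lies inside one child. Call the union of $\{a\}$ with an initial segment of the children a *prefix*. Every prefix is crossed by exactly $j$ edges of $F$, and every $a$–$z$ cut by at least $j$.

Let an $a$–$z$ cut $Y$ separate the endpoints of a player $i\in S$. We may assume $r_i>j$. Suppose the endpoints do not lie in a common child. Then some prefix separates them. In one of the child instances, this prefix becomes $\{a\}$ or the complement of $\{z\}$, and only $j$ edges cross it there. The right side of (7) would then be infinite.

So both endpoints lie in one child $X'$. Let $W$ be the prefix just before $X'$, and let $W'=W\cup X'$. Both are minimum $a$–$z$ cuts of $F$. Two applications of submodularity give
$$|\delta_F(Y)|\ge|\delta_F(Y\cap W')|\ge|\delta_F((Y\cap W')\cup W)|.$$
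The last set is an $a$–$z$ cut of $I_{X'}$ that separates the endpoints of $i$. At least $r_i$ edges of $F$ cross it. ∎

## C.3 Proof of Lemma 5.3

We use induction on $m$. By (2), $h_X(S)\le(j^2+2)\,\gamma\,c(F)$. This settles the case $m=-1$. For $m\ge0$, it remains to bound the minimum in (3).

Suppose some link $e\in F$ joins two different children of $X$. Then $X_e=X$, and the minimum is at most $p(X)=p(X_e)$.

Otherwise, every link of $F$ lies inside one child. For each child $X'$, contracting the earlier and later children into the poles turns $F$ into a feasible solution for $S$ in $I_{X'}$. The links of this solution are exactly the links of $F$ inside $X'$. Summing the inductive bounds over the children gives
$$\sum_{X'}g_{X'}(S)\le(m+1)(j^2+2)\,\gamma\,c(F)+\sum_{\text{links }e\in F}p(X_e).$$
In either case, adding the bound on $h_X(S)$ completes the proof. ∎
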